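\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\RR{\mathbb{R}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{A short proof of the fractional diffusion limit\\ for linear Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mellet, Mischler and Mouhot proved that a linear Boltzmann equation with a
heavy-tailed equilibrium is governed on large scales by a fractional heat
equation. We give a short proof of their theorem under its original
hypotheses. For each Fourier mode, one velocity moment solves a scalar
differential equation, up to an error which the Cauchy--Schwarz inequality
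shows to be negligible. The precise form of the tails is needed only to fix
the time scale and to compute the limit of one explicit integral. The proof
also shows that the density converges strongly in $L^2$, uniformly for
$t\ge0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider particles that move freely in $\RR^N$ between collisions with a
fixed background. If lengths are measured in units of $\eps^{-1}$ and times
in units of $\theta^{-1}$, where $\theta=\theta(\eps)\to0$, their
distribution $f^\eps(t,x,v)$ obeys
\begin{equation}\label{eq:kin}
\theta\,\pa_tf^\eps+\eps\,v\cdot\na_xf^\eps=L(f^\eps)
\quad\mbox{in }(0,\infty)\times\RR^N\times\RR^N,
\qquad f^\eps|_{t=0}=f_0 .
\end{equation}
The collision operator is $L(f)=K(f)-\nu f$, with
\begin{equation}\label{eq:L}
K(f)(v)=\int_{\RR^N}\sigma(v,v')f(v')\,dv',\qquad
\nu(v)=\int_{\RR^N}\sigma(v',v)\,dv',
\end{equation}
and it vanishes on an even probability density $F(v)$. The problem is to find
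the limit of the density $\rho^\eps=\int f^\eps\,dv$, whose initial value is
$\rho_0=\int f_0\,dv$.

For rapidly decaying $F$, the right scale is $\theta=\eps^2$ and the limit
solves a heat equation; see Larsen and Keller \cite{LK}, Bensoussan, Lions
and Papanicolaou \cite{BLP}, and Degond, Goudon and Poupaud \cite{DGP}.
Mellet, Mischler and Mouhot \cite{MMM} showed that a power tail can lead
instead to
\begin{equation}\label{eq:frac}
\pa_t\rho+\kappa\,(-\Delta_x)^{\gamma/2}\rho=0,\qquad\rho|_{t=0}=\rho_0,
\end{equation}
with $0<\gamma<2$. For $\rho_0\in L^2$, the unique solution of
\eqref{eq:frac} in $L^\infty(0,\infty;L^2)$ is given by
$\widehat\rho(t,k)=e^{-\kappa|k|^\gamma t}\,\widehat{\rho_0}(k)$, where the
hat denotes the unitary Fourier transform in $x$. The purpose of this paper
is to give a simpler proof of their theorem.

We write $L^2(\Theta)$ for the $L^2$ space on $\RR^N\times\RR^N$ with measure
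$\Theta(v)\,dx\,dv$. For complex functions of $v$ alone we set
\[
\|u\|^2=\int\frac{|u|^2}{F}\,dv,\qquad
\|u\|_\nu^2=\int\frac{|u|^2}{F}\,\nu\,dv .
\]
The result is easiest to state for the relaxation operator, which corresponds
to $\sigma(v,v')=F(v)$.

\begin{theorem}\label{thm:0}
Let $L(f)=F\int f\,dv-f$, where $F$ is a positive even probability density
such that $|v|^{N+\alpha}F(v)\to\kappa_0\in(0,\infty)$ as $|v|\to\infty$, for
some $\alpha\in(0,2)$. Let $\theta=\eps^\alpha$ and $f_0\in L^2(F^{-1})$, and
let $\rho$ solve \eqref{eq:frac} with
\[
\gamma=\alpha,\qquad
\kappa=\kappa_0\int_{\RR^N}\frac{w_1^2}{1+w_1^2}\,\frac{dw}{|w|^{N+\alpha}} .
\]
Then $\rho^\eps\to\rho$ in $L^\infty(0,\infty;L^2)$, and $f^\eps\to\rho F$ in
$L^2(0,T;L^2(F^{-1}))$ for all $T$.
\end{theorem}

The main result of \cite{MMM}, which is Theorem~\ref{thm:1} below, allows a
general kernel $\sigma$, a collision frequency that grows or degenerates at
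infinity, and a slowly varying factor in $F$.

\smallskip

Several approaches to such limits are known. The proof in \cite{MMM} takes a
Laplace--Fourier transform and identifies weak limits. At the same time,
Jara, Komorowski and Olla \cite{JKO} obtained a fractional limit from limit
theorems for Markov chains. Mellet \cite{M} then introduced a moments method,
based on the test function that solves
$\nu\chi-\eps v\cdot\na_x\chi=\nu\varphi$. It is carried out there for
$\sigma$ comparable to $F$, possibly depending on $x$, and is developed
further in \cite{BMP1,De}. Ben Abdallah, Mellet and Puel \cite{BMP2}
constructed a Hilbert expansion. Bouin and Mouhot \cite{BM} construct an
exact eigenfunction, the fluid mode, and obtain rates of convergence for a
class of operators that also contains Fokker--Planck operators. Recently
Ca\~nizo, Mischler and Tassi \cite{CMT} used Wild sums to get rates that are
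uniform in time for the relaxation operator.

\smallskip

Our proof starts from Mellet's test function, which at the frequency
$\xi=\eps k$ is the multiplier
\[
\frac{\nu}{\nu+iv\cdot\xi}=1-\psi,\qquad
\psi=\frac{iv\cdot\xi}{\nu+iv\cdot\xi}.
\]
A version of it containing the Laplace variable already appears in
\cite{MMM}. The simplification comes from two observations.

The first is that $\re\psi=|\psi|^2$. Because of this, the symbol $\lambda$
that produces the fractional Laplacian is the \emph{square of the $L^2$ norm}
of $\psi$ for the finite measure $\nu F\,dv$. The error due to the gain term
is governed by the \emph{$L^1$ norm} of the same function for the same
measure. The $L^2$ mass of $\psi$ escapes to large velocities, so the $L^1$
norm is negligible compared with the $L^2$ norm. The error therefore never
has to be computed. The single inequality \eqref{eq:mu} takes the place of
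\cite[Lemma~4.5]{MMM}, where the error is split into several integrals that
are estimated case by case in $\alpha$ and $\beta$.

The second is that the moment of the solution against $1-\psi$ satisfies a
scalar differential equation, which can simply be integrated. This gives a
bound on the density that holds for all times and involves no tail assumption
(Proposition~\ref{prop:mode}). No Laplace transform, compactness argument,
corrector or eigenfunction is needed.

The other ingredients are known, and are reproved here. The energy estimate
is that of \cite{DGP,MMM}. The idea of following one moment of each Fourier
mode is close to \cite{BM}, where the moment is taken against the fluid mode.
The dilation of $v$ by which we evaluate $\lambda$ is used in \cite{BM} and
in the formal computation of Bouin, Dolbeault and Lafleche
\cite[Section~1]{BDL}. As in \cite{MMM}, we quote Potter's bound for slowly
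varying functions.

\smallskip

Section~\ref{sec:2} shows the method on the relaxation operator.
Section~\ref{sec:3} contains the general statement, and Section~\ref{sec:4}
its proof, which does not rely on Section~\ref{sec:2}. The Appendix records
why \eqref{eq:kin} is well posed.

\section{Proof of Theorem~\ref{thm:0} (the model case)}\label{sec:2}

\noindent{\bf Step 1: Energy estimate.}
Fix $k\ne0$ and put $\xi=\eps k$, $u(t,v)=\widehat{f^\eps}(\theta t,k,v)$ and
$n=\int u\,dv$. Then
\[
\pa_tu+(1+iv\cdot\xi)\,u=nF,\qquad
\frac d{dt}\|u\|^2=-2\,\|u-nF\|^2 .
\]

\noindent{\bf Step 2: An equation for one moment.}
Let $\psi=iv\cdot\xi/(1+iv\cdot\xi)$ and $m=\int(1-\psi)u\,dv$. Dividing the
equation by $1+iv\cdot\xi$ and integrating in $v$ gives
\[
m'=-\lambda n,\qquad
\lambda=\lambda(\xi):=\int\psi F\,dv=\int|\psi|^2F\,dv,
\]
because $\re\psi=|\psi|^2$ and $\im\psi$ is odd. By the Cauchy--Schwarz
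inequality, $|m-n|\le\sqrt\lambda\,\|u(0)\|$ at all times. Integrating
$m'+\lambda m=\lambda(m-n)$, we get
\begin{equation}\label{eq:model}
|n(t)-e^{-\lambda t}n(0)|\le3\sqrt\lambda\;\|u(0)\|\qquad(t\ge0).
\end{equation}

\noindent{\bf Step 3: The symbol.}
Choose $A$ such that $F\le2\kappa_0|v|^{-N-\alpha}$ for $|v|>A$. With
$z=\eps v$, dominated convergence gives
\[
\frac{\lambda(\eps k)}{\eps^\alpha}=O(\eps^{2-\alpha})
+\int_{|z|>\eps A}\frac{(z\cdot k)^2}{1+(z\cdot k)^2}\,
\frac{F(z/\eps)}{\eps^{N+\alpha}}\,dz\longrightarrow\kappa|k|^\alpha .
\]

\noindent{\bf Step 4: Conclusion.}
By \eqref{eq:model} and Step 3,
$\sup_t|\widehat{\rho^\eps}(t,k)-\widehat\rho(t,k)|$ tends to $0$. It is
bounded by $2\|\widehat{f_0}(k,\cdot)\|$, which is square integrable in $k$.
Hence $\rho^\eps\to\rho$ in $L^\infty(0,\infty;L^2)$. Finally, Step 1 shows
that $f^\eps-\rho^\eps F$ is $O(\sqrt\theta)$ in
$L^2(0,\infty;L^2(F^{-1}))$. \qed

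\section{The limit theorem for general collision operators}\label{sec:3}

Let $L$ be given by \eqref{eq:L}. The hypotheses below are those of
\cite{MMM}, with the same labels. A prime denotes evaluation at $v'$.

\medskip\noindent{\bf Assumption (A1).}
{\it The kernel $\sigma\ge0$ is locally integrable. The frequency $\nu$ is
locally integrable, positive and even.}

\medskip\noindent{\bf Assumption (A2).}
{\it The function $F$ is positive and even, with $K(F)=\nu F$,
$\int F\,dv=1$ and $\int\nu F\,dv<\infty$. Moreover $|v|^2F/\nu$ is locally
integrable.}

\medskip

A measurable function $\ell$ is \emph{slowly varying} if
$\ell(sr)/\ell(r)\to1$ as $r\to\infty$ for every $s>0$.

\medskip\noindent{\bf Assumption (B1).}
{\it $F(v)=F_0(v)\,\ell(|v|)$, where $\ell$ is slowly varying and
$|v|^{N+\alpha}F_0(v)\to\kappa_0\in(0,\infty)$ as $|v|\to\infty$.}

\medskip\noindent{\bf Assumption (B2).}
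{\it $|v|^{-\beta}\nu(v)\to\nu_0\in(0,\infty)$ as $|v|\to\infty$.}

\medskip\noindent{\bf Assumption (B3).}
{\it With $b=\sigma(v,v')/F(v)$, there is a constant $M$ such that, for all
$v$,}
\[
\nu\int\frac{F'}{b}\,dv'
+\frac1\nu\left(\int\frac{F'}{\nu'}\,b^2\,dv'\right)^{1/2}\le M .
\]

By the solution of \eqref{eq:kin} we mean the distributional solution that
lies in $L^2(0,T;L^2((1+\nu)F^{-1}))$ for all $T$. This is the class given by
the a priori estimates of \cite{MMM}; see also the Appendix.

\begin{theorem}[Fractional diffusion limit]\label{thm:1}
Assume (A1), (A2) and (B1)--(B3), with $\alpha>0$ and
$\beta<\min\{\alpha,2-\alpha\}$. Set
\[
\gamma=\frac{\alpha-\beta}{1-\beta},\qquad
\theta=\ell\big(\eps^{-\frac1{1-\beta}}\big)\,\eps^\gamma,\qquad
\kappa=\frac{\kappa_0\nu_0}{1-\beta}
\int_{\RR^N}\frac{w_1^2}{\nu_0^2+w_1^2}\,\frac{dw}{|w|^{N+\gamma}} .
\]
Let $f_0\in L^2(F^{-1})$, and let $f^\eps$ and $\rho$ be the solutions of
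\eqref{eq:kin} and \eqref{eq:frac}. Then, as $\eps\to0$,
\begin{equation}\label{eq:strong}
\sup_{t\ge0}\|\rho^\eps(t)-\rho(t)\|_{L^2(\RR^N)}\longrightarrow0 .
\end{equation}
Moreover, for every $T$, $f^\eps$ converges to $\rho F$ strongly in
$L^2(0,T;L^2(\nu F^{-1}))$ and weakly-$*$ in $L^\infty(0,T;L^2(F^{-1}))$.
\end{theorem}

\begin{remarks}
(i) The hypotheses imply $\beta<1$ and $0<\gamma<2$. Theorem~\ref{thm:0} is
the case $\nu=b=\ell=1$.

(ii) The weak convergence is the conclusion of \cite[Theorem~3.2]{MMM}. It is
obtained there in the weighted space, as here, but stated in
$L^\infty(0,T;L^2(\RR^N\times\RR^N))$. Our statement implies convergence in
the sense of distributions, and hence weak-$*$ convergence in the unweighted
space whenever $(f^\eps)$ is bounded in it. This is automatic if $F$ is
bounded. Some such proviso is implicit in the unweighted statement, because
the hypotheses allow $F\notin L^2$.

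(iii) Assumptions (B1) and (B2) are used only in Lemma~\ref{lem:symbol}. The
rest of the proof works for any $\theta\to0$ such that $\eps^2/\theta\to0$
and such that $\lambda(\eps k)/\theta$, with $\lambda$ defined in
\eqref{eq:lambda}, has a finite positive limit for almost every $k$. That
limit then replaces $\kappa|k|^\gamma$.
\end{remarks}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:4}

\subsection{A priori estimates}

\begin{lemma}\label{lem:L}
Let $\|u\|+\|u\|_\nu<\infty$, $n=\int u\,dv$ and $g=u-nF$. Then
\begin{equation}\label{eq:K}
|K(u)|\le M\,\nu F\,\|u\|_\nu,
\end{equation}
\begin{equation}\label{eq:coer}
\|g\|_\nu^2\le-2M\re\int L(u)\,\frac{\bar u}{F}\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Since $K(u)=F\int b\,u'\,dv'$, the bound \eqref{eq:K} follows from the
Cauchy--Schwarz inequality and the second term of (B3).

Put $h=u/F$. By \eqref{eq:L} and (A2), both marginals of the measure
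$bFF'\,dv\,dv'$ have density $\nu F$. Expanding the square, we therefore find
\[
\iint|h-h'|^2\,bFF'\,dv\,dv'=-2\re\int L(u)\,\bar h\,dv .
\]
The Cauchy--Schwarz inequality and the first term of (B3) give
\[
|h-n|^2=\left|\int(h-h')F'\,dv'\right|^2
\le\frac M\nu\int|h-h'|^2\,bF'\,dv' .
\]
Multiplying by $\nu F$ and integrating yields \eqref{eq:coer}.
\end{proof}

By \eqref{eq:K}, $L$ is bounded from $L^2(\nu F^{-1})$ to
$L^2((\nu F)^{-1})$. So for almost every $v$, \eqref{eq:kin} is a transport
equation with a source in $L^2((0,T)\times\RR^N)$, and we may take its
Fourier transform in $x$. For almost every $k$, the function
$u(t,v)=\widehat{f^\eps}(\theta t,k,v)$ then solves
\begin{equation}\label{eq:mode}
\pa_tu+(\nu+iv\cdot\xi)\,u=K(u),\qquad u(0)=u_0,
\end{equation}
with $\xi=\eps k$ and $u_0=\widehat{f_0}(k,\cdot)$. Here \eqref{eq:mode} is
an ordinary differential equation in $t$ for almost every $v$, and we have
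$\|u_0\|<\infty$ and $\int_0^T(\|u\|^2+\|u\|_\nu^2)\,dt<\infty$ for all $T$.
These bounds make $K(u)$, $\nu u$ and $L(u)\bar u/F$ integrable on
$(0,T)\times\RR^N$, which justifies the uses of Fubini's theorem below.

From \eqref{eq:mode} we get $\pa_t|u|^2=2\re(L(u)\bar u)$. Divide by $F$,
integrate and use \eqref{eq:coer}. With $n(t)=\int u\,dv$ and $g=u-nF$, this
gives
\begin{equation}\label{eq:energy}
\sup_{t\ge0}\|u(t)\|\le\|u_0\|,\qquad
\int_0^\infty\|g\|_\nu^2\,dt\le M\|u_0\|^2 .
\end{equation}

\subsection{An equation for one moment}

For $\xi\ne0$ let $\psi=iv\cdot\xi/(\nu+iv\cdot\xi)$. We need three norms of
$\psi$:
\begin{equation}\label{eq:lambda}
\lambda(\xi)=\int|\psi|^2\,\nu F\,dv,\qquad
\mu(\xi)=\int|\psi|\,\nu F\,dv,\qquad
\delta(\xi)^2=\int|\psi|^2F\,dv .
\end{equation}
They are finite because $|\psi|\le1$, and $\lambda>0$. Since
\[
\re\psi=\frac{(v\cdot\xi)^2}{\nu^2+(v\cdot\xi)^2}=|\psi|^2
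\]
and $\im\psi$ is odd in $v$, we also have
\begin{equation}\label{eq:key}
\int\psi\,\nu F\,dv=\lambda .
\end{equation}

\begin{proposition}\label{prop:mode}
Assume only (A1), (A2) and (B3), and let $u$ solve \eqref{eq:mode} with
$\xi\neq0$. Then, for all $t\ge0$,
\[
|n(t)-e^{-\lambda t}n(0)|
\le\Big(3\delta+M^{3/2}\frac{\mu}{\sqrt\lambda}\Big)\|u_0\| .
\]
\end{proposition}

\begin{proof}
Let $m(t)=\int(1-\psi)u\,dv$. By the Cauchy--Schwarz inequality and
\eqref{eq:energy},
\begin{equation}\label{eq:mn}
|m(t)-n(t)|\le\delta\,\|u_0\|\qquad(t\ge0).
\end{equation}
Multiply \eqref{eq:mode} by $1-\psi=\nu/(\nu+iv\cdot\xi)$ and integrate in
$v$. We use in turn $\int\nu u\,dv=\int K(u)\,dv$, then $K(u)=n\,\nu F+K(g)$,
and \eqref{eq:key}:
\[
m'=\int(1-\psi)K(u)\,dv-\int\nu u\,dv
=-\int\psi K(u)\,dv
=-\lambda n-\int\psi K(g)\,dv .
\]
By \eqref{eq:mn}, and by \eqref{eq:K} applied to $g$, it follows that
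\[
|m'+\lambda m|\le\lambda\delta\,\|u_0\|+M\mu\,\|g\|_\nu .
\]
Integrate against $e^{-\lambda(t-s)}\,ds$ on $(0,t)$. This kernel has $L^1$
norm at most $1/\lambda$ and $L^2$ norm at most $1/\sqrt\lambda$, so
\eqref{eq:energy} gives
\[
|m(t)-e^{-\lambda t}m(0)|
\le\delta\,\|u_0\|+M^{3/2}\frac\mu{\sqrt\lambda}\,\|u_0\| .
\]
By \eqref{eq:mn}, replacing $m$ by $n$ at the times $0$ and $t$ costs at most
$2\delta\|u_0\|$.
\end{proof}

\subsection{The limit of the symbol}

We use Potter's bound \cite[Theorem~1.5.6]{BGT}: if $\ell$ is slowly varying
and positive near infinity, then for each $\eta>0$ there is $A>0$ such that
\begin{equation}\label{eq:potter}
\frac{\ell(r)}{\ell(s)}\le2\max\big\{(r/s)^\eta,(s/r)^\eta\big\}
\qquad(r,s\ge A).
\end{equation}
The function $\ell$ in (B1) is positive near infinity because $F>0$.

\begin{lemma}\label{lem:symbol}
As $\eps\to0$, we have $\theta\to0$, $\eps^2/\theta\to0$, and
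$\lambda(\eps k)/\theta\to\kappa|k|^\gamma$ for every $k\ne0$.
\end{lemma}

\begin{proof}
Fix $0<\eta<\min\{\alpha-\beta,\,2-\alpha-\beta\}$. Take $A$ so large that
\eqref{eq:potter} holds and that $|v|^{N+\alpha}F_0$ and $|v|^{-\beta}\nu$
are within a factor $2$ of their limits for $|v|\ge A$. Put
$R=\eps^{-1/(1-\beta)}$, which tends to infinity. Then
\[
\eps R=R^\beta,\qquad\theta=\ell(R)\,R^{\beta-\alpha},\qquad
\eps^2/\theta=R^{\alpha+\beta-2}/\ell(R).
\]
By \eqref{eq:potter}, both $\ell(R)$ and $1/\ell(R)$ are $O(R^\eta)$. This
proves the first two claims.

The velocities $|v|\le A$ contribute to $\lambda(\eps k)$ at most
$\eps^2|k|^2\int_{|v|\le A}|v|^2F/\nu\,dv$, which is $o(\theta)$ by (A2). In
the rest of the integral put $v=Rz$ and
\[
\nu_R(z)=R^{-\beta}\nu(Rz),\qquad F_R(z)=R^{N+\alpha}F(Rz)/\ell(R).
\]
We obtain
\[
\frac{\lambda(\eps k)}\theta=o(1)
+\int_{|z|>A/R}\frac{(z\cdot k)^2}{\nu_R^2+(z\cdot k)^2}\,\nu_RF_R\,dz .
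\]
For $z\ne0$, (B1) and (B2) give $\nu_R\to\nu_0|z|^\beta$ and
$F_R\to\kappa_0|z|^{-N-\alpha}$. For $R\ge A$, the integrand is at most
\[
\min\Big\{\nu_R,\frac{|k|^2|z|^2}{\nu_R}\Big\}F_R
\le C_k\,\min\{|z|^\beta,|z|^{2-\beta}\}\,
\frac{\max\{|z|^\eta,|z|^{-\eta}\}}{|z|^{N+\alpha}},
\]
which is integrable on $\RR^N$ by the choice of $\eta$. Hence
\begin{align*}
\frac{\lambda(\eps k)}\theta\longrightarrow{}&
\kappa_0\nu_0\int\frac{(z\cdot k)^2}{\nu_0^2|z|^{2\beta}+(z\cdot k)^2}\,
\frac{dz}{|z|^{N+\alpha-\beta}}\\
={}&\frac{\kappa_0\nu_0}{1-\beta}\int\frac{(w\cdot k)^2}{\nu_0^2+(w\cdot k)^2}\,
\frac{dw}{|w|^{N+\gamma}} .
\end{align*}
Here we substituted $w=|z|^{-\beta}z$, for which
$|z|^{\alpha-\beta}=|w|^\gamma$ and $|w|^{-N}dw=(1-\beta)|z|^{-N}dz$. A
rotation and a dilation of $w$ show that the last expression equals
$\kappa|k|^\gamma$.
\end{proof}

\subsection{The error terms}

\begin{lemma}\label{lem:error}
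The functions $\delta$ and $\mu/\sqrt\lambda$ are bounded. For every $k\ne0$,
their values at $\xi=\eps k$ tend to $0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We have $\delta\le1$, and $\delta(\eps k)\to0$ by dominated convergence. Let
$B\ge0$. Using $\nu|\psi|\le|v||\xi|$ on $\{|v|\le B\}$ and the
Cauchy--Schwarz inequality on its complement, we get
\begin{equation}\label{eq:mu}
\frac{\mu}{\sqrt\lambda}\le\frac{B|\xi|}{\sqrt\lambda}
+\Big(\int_{|v|>B}\nu F\,dv\Big)^{1/2}.
\end{equation}
The choice $B=0$ shows that $\mu/\sqrt\lambda$ is bounded. For $\xi=\eps k$,
Lemma~\ref{lem:symbol} gives $|\xi|^2/\lambda\to0$. It remains to let
$\eps\to0$ and then $B\to\infty$.
\end{proof}

\subsection{Conclusion}

Apply Proposition~\ref{prop:mode} at time $t/\theta$. Since
$|\widehat{\rho_0}(k)|\le\|\widehat{f_0}(k,\cdot)\|$, we find, for almost
every $k$ and all $t\ge0$,
\[
|\widehat{\rho^\eps}(t,k)-\widehat\rho(t,k)|
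\le\omega_\eps(k)\,\|\widehat{f_0}(k,\cdot)\|,
\]
where
\[
\omega_\eps(k)=\Big(3\delta+M^{3/2}\frac\mu{\sqrt\lambda}\Big)(\eps k)
+\sup_{s\ge0}\big|e^{-s\lambda(\eps k)/\theta}-e^{-s\kappa|k|^\gamma}\big| .
\]
For $p,q>0$ and $s\ge0$ one has $|e^{-ps}-e^{-qs}|\le|p-q|/\min\{p,q\}$. So
Lemmas~\ref{lem:symbol} and~\ref{lem:error} show that $\omega_\eps$ is
uniformly bounded and tends to $0$ at each $k\ne0$. Plancherel's theorem and
dominated convergence now give \eqref{eq:strong}.

Next, integrating \eqref{eq:energy} in $k$ and undoing the change of time, we
see that $f^\eps$ is bounded in $L^\infty(0,\infty;L^2(F^{-1}))$ and that
\[
\int_0^\infty\|f^\eps-\rho^\eps F\|_{L^2(\nu F^{-1})}^2\,dt
\le M\theta\,\|f_0\|_{L^2(F^{-1})}^2\longrightarrow0 .
\]
Together with \eqref{eq:strong} and $\int\nu F\,dv<\infty$, this proves that
$f^\eps\to\rho F$ in $L^2(0,T;L^2(\nu F^{-1}))$. In particular the
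convergence holds against test functions in $L^2(0,T;L^2(F/\nu))$. Every
element of $L^1(0,T;L^2(F))$ can be approximated by such functions, by
truncation. The uniform bound on $f^\eps$ therefore yields the weak-$*$
convergence. \qed

\section{Appendix}

For completeness we check that \eqref{eq:kin} has exactly one solution in the
class of Section~\ref{sec:3}. Uniqueness follows from \eqref{eq:energy}.

For existence we use the following theorem of J.-L.~Lions
\cite[Theorem~10.9]{Br}. Let $V\subset H$ be Hilbert spaces with dense
continuous embedding. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear
forms on $V$, measurable in $t$, such that
$a(t;y,y)\ge c\|y\|_V^2-C\|y\|_H^2$ with $c>0$. Then for each $y_0\in H$
there is $y\in L^2(0,T;V)\cap C([0,T];H)$ with $y'\in L^2(0,T;V')$,
$y(0)=y_0$, and $\langle y',\varphi\rangle+a(t;y,\varphi)=0$ for all
$\varphi\in V$ and almost every $t$.

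Take $H=L^2(F^{-1})$ and $V=L^2((1+\nu)F^{-1})$. The maps
$S_ty(x,v)=y(x-\eps tv/\theta,v)$ form a strongly continuous group of
isometries of both spaces. Set
\[
a(t;y,\varphi)=-\frac1\theta\iint L(S_ty)\,\frac{S_t\varphi}{F}\,dx\,dv .
\]
These forms are bounded by \eqref{eq:K}. The lower bound follows from
\eqref{eq:coer} and $\|u\|_\nu^2\le2\|g\|_\nu^2+2\|u\|^2\int\nu F\,dv$. With
$y_0=f_0$, the function $f^\eps(t)=S_ty(t)$ solves \eqref{eq:kin}.

\end{document}
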